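\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Mb}{\overline M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}
\begin{document}

\title[Stable sheaves for an arbitrary polarization]
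{An application of the weak Lefschetz theorem to the moduli of stable sheaves
on a K3 surface with an arbitrary polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a projective K3 surface over $\C$ and $L$ an ample divisor on $X$.
For a Mukai vector $v=r+\xi+a\omega$ with $r>0$, we write $M_L(v)$ for the
moduli space of Gieseker stable sheaves, $\Mb_L(v)$ for that of semi-stable
sheaves, and $\theta_v:v^\perp\to H^2(M_L(v),\Z)$ for Mukai's homomorphism.
We set $\la v^2\ra=2n-2$.

Yoshioka [Y1] proved that $M_L(v)$ is deformation equivalent to $\Hilb_X^n$
and that $\theta_v$ is a Hodge isometry, provided that $v$ is primitive,
$\la v^2\ra/2>r^2$ and $L$ is general. Other cases had been settled by
G\"ottsche and Huybrechts [G-H] and O'Grady [O], and the inequality was
weakened to $\la v^2\ra>0$ in [Y2]. Perego and Rapagnetta [P-R1], [P-R2]
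removed the primitivity: for a general $L$, the space $\Mb_L(v)$ is an
irreducible symplectic variety with second cohomology $v^\perp$, and $M_L(v)$
is simply connected.

If $L$ is not general, then the singularities of $\Mb_L(v)$ are described by
Arbarello and Sacc\`a [A-S], and the contraction given by a single wall by
Bayer and Macr\`\i\ [B-M2] (see also [Pa]). However, $M_L(v)$ need no longer
be simply connected, and the fundamental group of the smooth locus of a
symplectic variety is hard to control. For K3 surfaces with rational double
points it can be non-abelian or infinite (see [G-P-P]). For an irreducible
symplectic variety its profinite completion is finite [G-G-K]. The finiteness
of the group itself is raised in [E-F-G-M-S, \S9], and is proved there in the
presence of a Lagrangian fibration.

We shall remove the assumption on $L$, and compute this group.
Let $\mathcal S$ be the finite set of Mukai vectors of Jordan-H\"older
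factors of semi-stable sheaves of Mukai vector $v$.
Let $R\subset v^\perp$ be the lattice generated by
$$
\{\gamma\in\mathcal S\mid\la v,\gamma\ra=0\}\ \cup\
\{v-(n-1)w\mid w\in\mathcal S,\ \la w^2\ra=0,\ \la v,w\ra=2\},
$$
and let $\overline R$ be its saturation.

\begin{thm}\label{thm:main}
Let $v$ be a Mukai vector, primitive or not, with $r>0$ and
$\la v^2\ra>12$. Let $L$ be any ample divisor with $M_L(v)\neq\emptyset$.

$(1)$ $\theta_v$ induces an isomorphism of Hodge structures
$$
v^\perp/R\longrightarrow H^2(M_L(v),\Z).
$$

$(2)$ The topological fundamental group of $M_L(v)$ is finite and abelian:
$$
\pi_1(M_L(v))\cong\Hom(\overline R/R,\Q/\Z).
$$

$(3)$ $\Mb_L(v)$ is an irreducible symplectic variety with smooth locus
$M_L(v)$. If $v$ is primitive, then it has a smoothing which is deformation
equivalent to $\Hilb_X^n$.
\end{thm}

For a general $L$ we have $R=0$. Non-trivial groups such as $(\Z/2)^5$ occur
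in arbitrarily large dimension (Remark \ref{rem:ex}). The main assertion is
(2). Assertion (1) and the smoothing are fairly direct consequences of the
known theory, and the rest of (3) will be deduced from (2).

The theorem holds for Bridgeland stability as well, and the bound $12$ is
needed only in a special situation (Theorem \ref{thm:gen}). Among the vectors
with $\la v^2\ra>0$, we leave open the following cases: $\la v^2\ra=2$;
O'Grady's case $v=2v_0$, $\la v_0^2\ra=2$; and the case where
$\la v^2\ra\leq12$ and there is a class $w$ as above with
$M_L(v-2w)=\emptyset$. We do not claim that $12$ is optimal.

The idea that a loop around a sufficiently positive curve is central comes
from the work of Zariski, Abhyankar and Nori [No] on nodal curves. Our
divisors are exceptional. Nevertheless we shall see that, after a
deformation, they become positive on suitable complete intersection surfaces.
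We first treat the case where there is no class $w$
(Theorem \ref{thm:special}), since the other case is reduced to it.

\section{Preliminaries}

\subsection{Notation}

We abbreviate $\la a^2\ra$ to $a^2$. Let $\sigma$ be a stability condition in
Bridgeland's distinguished component [Br], with central charge
$\la\Omega,\ \ra$. Let $\mathcal A$ be the abelian category of semi-stable
objects of phase $1$. It has finite length, and its simple objects are the
stable ones. A class is called \emph{effective} (resp.\ \emph{stable}) if it
is the Mukai vector of a non-zero (resp.\ stable) object of $\mathcal A$.
It is called \emph{nef} if it pairs non-negatively with all effective classes.
We denote by $\Mb_\sigma(u)$ the proper good moduli space of objects of
$\mathcal A$ of class $u$ [A-H-H], with its reduced structure, and by
$M_\sigma(u)$ the stable locus. We usually omit $\sigma$.
For $x\in v^\perp$, the class $\theta_v(x)$ is the first Chern class of
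$p_!(\mathcal E\otimes x^\vee)$ in topological $K$-theory, where $\mathcal E$
is the universal object. It descends from the moduli stack to $M(v)$.

Gieseker stability is a special case. Given $v$ and $L$, a suitable $\sigma$
near the large volume limit has the same stable and semi-stable objects of
class $v$ ([Br, \S14], [T1, \S6]).

Effective classes lie in the lattice $\Lambda$ of algebraic classes
orthogonal to $\operatorname{Im}\Omega$. This lattice is contained in a real
quadratic space of signature $(1,\rho(X))$, so the Hodge index inequality
holds in it. Effective classes of non-negative square lie in one half of the
closed positive cone. If $0\neq a\in\Lambda$ and $a^2\geq-2$, then $a$ or
$-a$ is effective ([B-M2, Thm.\ 2.15] and closedness of semi-stability).
A stable class has square $\geq-2$, and
$\la v(E),v(F)\ra=\dim\Ext^1(E,F)\geq0$ for non-isomorphic stable objects.
Hence a stable class of non-negative square is nef.

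We say that $v$ is of \emph{O'Grady type} if $v=2v_0$ with $v_0^2=2$.
The following is proved in [Y2], [P-R1], [P-R2] for sheaves, and in [B-M1],
[L-M-P1], [Sa] for Bridgeland stability.

\begin{thm}\label{thm:known}
Assume that $v^2>0$, that $v$ is not of O'Grady type and that $\sigma$ is
general. Then $\Mb(v)$ is a projective irreducible symplectic variety with
factorial terminal singularities. Its smooth locus $M(v)$ is simply connected
and has complement of codimension $\geq4$. Moreover $\theta_v$ gives a Hodge
isometry $v^\perp\cong H^2(\Mb(v),\Z)=H^2(M(v),\Z)$. If $v$ is primitive,
then $M(v)$ is deformation equivalent to $\Hilb_X^n$.
\end{thm}

For a general $\sigma$ all the moduli spaces are irreducible [B-M1]. Since
stability is open, $M_\sigma(u)$ is irreducible for every $\sigma$ and every
stable class $u$.

\subsection{Local structure}\label{ss:local}

Let $z=[\bigoplus E_i^{\oplus\alpha_i}]\in\Mb(u)$, where the $E_i$ are
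distinct stable objects of classes $v_i$. The points with the same collection
$(v_i,\alpha_i)$ form the \emph{stratum} of $z$. It is irreducible of
dimension $\sum(v_i^2+2)$.

Consider the quiver with $v_i^2/2+1$ loops at $i$ and $\la v_i,v_j\ra$ edges
between $i$ and $j$. Let $\mu$ be the moment map on the representations of
its double with dimension vector $\alpha$. Analytically near $z$, the moduli
stack and $\Mb(u)$ are isomorphic to $[\mu^{-1}(0)/GL_\alpha]$ and
$\mu^{-1}(0)/\!/GL_\alpha$ near the origin. Stable summands correspond to
simple summands, and perturbations of $\sigma$ to King's stability
([A-S], [Da], [T2]). We shall use the following facts.
\begin{enumerate}
\item[(Q1)] The reduced quotient is normal [C2]. Simple representations exist
if and only if $\la a,\alpha-a\ra\geq2$ for all $0<a<\alpha$, where the
pairing is induced by the Mukai pairing. In this case $\mu^{-1}(0)$ is reduced
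and irreducible [C1, Thm.\ 1.2, \S5].
\item[(Q2)] If simple representations exist, then they form the smooth locus
of the quotient [B-S, Thm.\ 1.15], and the inverse image in $\mu^{-1}(0)$ of a
stratum of codimension $c$ has codimension $\geq c/2$ [C2, \S6].
\item[(Q3)] The quotient is the product of a cone and an affine space, which
corresponds to the stratum of $z$. If $\alpha_i=1$, then we may regard the
vertex $i$ as a framing. Up to an affine space, the quotient is then the
product of the framed quiver varieties of the connected components of the
remaining quiver.
\end{enumerate}

The next criterion is a variant of [C1, Thm.\ 8.1] and [B-M2, Thm.\ 5.7]
(cf.\ also [D-H-S]).

\begin{lem}\label{lem:crit}
Let $u$ be an effective class.

$(1)$ If $u^2>0$, then the following are equivalent.
\begin{enumerate}
\item[(a)] $u$ is stable.
\item[(b)] $u$ is nef, and no isotropic $w\in\Lambda$ satisfies
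$\la u,w\ra=1$.
\item[(c)] $\la a,b\ra\geq2$ whenever $u=a+b$ with $a,b$ effective.
\end{enumerate}

$(2)$ If $u$ is isotropic, primitive and nef, then {\rm(c)} holds.

$(3)$ If {\rm(c)} holds, then $M(u)$ is dense in $\Mb(u)$ and is its smooth
locus.

$(4)$ Two stable classes of non-negative square never have product $1$.
\end{lem}

\begin{proof}
Assertion (3) follows from (Q1) and (Q2). It shows that (c) implies (a).

Assume (a). Then $u$ is nef. If $w$ existed, then $u$ would be primitive and
the wall of the lattice spanned by $u$ and $w$ would be totally semi-stable
[B-M2, Thm.\ 5.7]. This contradicts the openness of stability.

Assume (b), and let $u=a+b$ with $\la a,b\ra\leq1$. Since $u$ is nef and the
lattice is even, $a^2\geq0$ and $b^2\geq0$. By the index inequality one of
them, say $a^2$, is zero. Then $0<\la a,u\ra=\la a,b\ra\leq1$, contrary
to (b).

In (2) we have $\la a,u\ra=\la b,u\ra=0$, and $a$ is not proportional to $u$.
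Hence $\la a,b\ra=-a^2\geq2$.

Let $a,b$ be as in (4), with $\la a,b\ra=1$. One of them is isotropic by the
index inequality, and so is the other by (1). Then $(a-b)^2=-2$, and we may
assume that $a-b$ is effective. But $\la a,a-b\ra=-1$, although $a$ is nef.
\end{proof}

\begin{lem}\label{lem:dim}
Let $u$ be an effective class.

$(1)$ Assume that $u$ is nef and $u^2>0$. If $w\in\Lambda$ is isotropic and
$\la u,w\ra>0$, then there is a nef effective isotropic class $w'$ with
$0<\la u,w'\ra\leq\la u,w\ra$.

$(2)$ If $u^2\geq0$, then $\dim\Mb(u)\geq u^2+2$.
\end{lem}

\begin{proof}
(1) The isotropic classes in $\Lambda$ which satisfy the inequalities are
effective and finite in number. Choose $w'$ among them with
$|\la\Omega,w'\ra|$ minimal. If $\la t,w'\ra<0$ for a stable class $t$, then
$t^2=-2$, and the reflection $w'+\la t,w'\ra t$ contradicts the minimality.

(2) We use induction on the least length of an object of class $u$.
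If $\la t,u\ra<0$ for a stable class $t$, then $t^2=-2$, and $t$ is the class
of a factor of every object of class $u$. Thus $u-t$ is effective and
$(u-t)^2\geq u^2$. Since $\Mb(u-t)$ injects into $\Mb(u)$, the claim follows.

Let $u$ be nef. The claim is clear if $u$ is stable, and it follows from
Lemma \ref{lem:crit} (2), (3) if $u^2=0$. In the remaining case, (1) gives a
nef effective isotropic class $w$ with $\la u,w\ra=1$, and $w$ is stable.
Put $k=u^2/2+1$ and $t=u-kw$. Then $t^2=-2$ and $\la t,w\ra=1$, so $t$ is
effective. Direct sum gives a quasi-finite map $M(w)^k\to\Mb(u)$.
\end{proof}

\subsection{Perturbation}\label{ss:pert}

Let $v$ be a stable class with $v^2=2n-2>0$ which is not of O'Grady type.
We set $M:=M_\sigma(v)$ and $\Mb:=\Mb_\sigma(v)$. For a small real algebraic
class $x\in v^\perp_\R$, let $\sigma_x$ be the deformation of $\sigma$ given
by $\Omega+\sqrt{-1}\,x$. An object $F$ of class $v$ is $\sigma_x$-stable if
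and only if $F\in\mathcal A$ and $\la x,v(F_1)\ra>0$ for all non-zero proper
subobjects $F_1$ in $\mathcal A$. For semi-stability one allows equality.

For a general $x$ we set $M_+:=M_{\sigma_x}(v)$ and
$\Mb_+:=\Mb_{\sigma_x}(v)$. We get a birational morphism
$$
\pi:\Mb_+\longrightarrow\Mb
$$
which is an isomorphism over $M$. We identify $H^2(\Mb_+,\Z)$ with $v^\perp$
by $\pm\theta_v$, the sign being chosen so that $\operatorname{Im}\Omega$ is
the nef class of [B-M1]. This class is big, and it vanishes exactly on the
curves contracted by $\pi$. By the base point free theorem, $\Mb$ is
projective and $\operatorname{Im}\Omega$ comes from $\Mb$. Thus $\Mb$ is a
projective symplectic variety with $H^1(\mathcal O)=0$ and a unique
symplectic form up to scalars.

\section{Fundamental lemma}

We keep the notation of \ref{ss:pert}. Let $\Pi\subset v^\perp$ be the
saturation of $\pi^*H^2(\Mb,\Z)$, and $N$ its orthogonal complement. Then $N$
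is algebraic and negative definite. Let $\mathbf E$ be the union of the
exceptional divisors of $\pi$, and $D$ one of them. By (Q2), $\pi(D)$ is the
closure of a stratum of codimension $2$. We apply the Fujiki relation to
$(D\cdot x\cdot h^{2n-2})$, where $h$ is ample on $\Mb$. It shows that there
is a constant $c>0$ such that
\begin{equation}\label{eq:dual}
\la D,x\ra=c\,(x\cdot D_z)\qquad(x\in v^\perp),
\end{equation}
where $D_z$ is a general fiber of $D\to\pi(D)$. In particular $[D]\in N$.

We set $G:=\pi_1(M)$. A \emph{meridian} of $D$ is a loop conjugate to a small
positive circle around a general point of $D$. Since $M_+$ is simply
connected, $G$ is generated by the meridians of the components of
$\mathbf E$. Let $D^\circ\subset D\cap M_+$ be the open set where
$M_+\setminus M$ is smooth, and let $H_D\subset G$ be the image of the
fundamental group of a punctured tubular neighborhood of $D^\circ$. It
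contains a meridian $g_D$ in its center. The pair $(H_D,g_D)$ is defined up
to conjugation, and it does not change if $D^\circ$ is replaced by a Zariski
dense open subset.

We shall use three known results.

(A) Locally trivial deformations of $\Mb$ are unobstructed, and the period
map identifies their Kuranishi space with an open subset of the period domain
of $\Pi$. A fiber with an integral $(1,1)$-class of positive square is
projective [B-L]. Local vector fields on $\Mb$ lift to $\Mb_+$, because they
correspond to reflexive $1$-forms. Hence $\pi$ deforms along with $\Mb$,
locally trivially over $\Mb$ (cf.\ [B-L, \S5]). Patching local lifts of vector
fields on the base by a partition of unity, we get a topological
trivialization (cf.\ [A-V]). It identifies $\pi$, $M$, and the components of
$\mathbf E$ and of $\Sing\mathbf E$ with their deformations.

(B) There is a constant $B$ with the following property. On any projective
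locally trivial deformation of $\Mb_+$, a nef class of positive square which
is not ample is orthogonal to an integral class $u$, proportional to the dual
of a curve, with $-B\leq u^2<0$. This is the cone theorem together with the
boundedness of wall divisors. See [B-H-T] for primitive $v$ and
[L-M-P2, \S7] in general.

(C) Let $C$ be an irreducible curve with $(C^2)>0$ on a smooth projective
surface $T$, let $U$ be a connected open neighborhood of $C$, and let
$T^\circ\subset T$ be a Zariski dense open subset. Then
$\pi_1(U\cap T^\circ)\to\pi_1(T^\circ)$ is surjective. This is the case of an
open embedding in Nori's weak Lefschetz theorem [No], where his bound for the
index equals $1$.

\begin{defn}
A \emph{double locus} of $D$ is an irreducible component $P\subset D$ of
$\Sing\mathbf E$ of dimension $2n-2$. For $x\in N_\Q$, it is
\emph{$x$-small} if $(P\cdot(y+x)^{2n-2})=0$ for all $y\in\Pi_\Q$.
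\end{defn}

\begin{lem}\label{lem:key}
Let $x\in N_\Q$ be $\pi$-nef with $\la D,x\ra>0$, and let $P_1,\dots,P_m$ be
$x$-small double loci of $D$. After a locally trivial deformation of $\pi$,
there is a general complete intersection surface $T\subset M_+$ with the
following property. Let $\widetilde T\to T$ be the minimal sequence of
blow-ups which makes $\mathbf E\cap T$ a simple normal crossing divisor over
the points of $T\cap\bigcup P_j$. Let $C$ be the strict transform of
$D\cap T$. Then $\pi_1(U\cap M)\to G$ is surjective for every connected open
neighborhood $U$ of $C$ in $\widetilde T$.
\end{lem}

\begin{proof}
Let $d$ be the index of $\Pi\oplus N$ in $v^\perp$, and fix a small
$\epsilon>0$. Since $\Pi$ has rank $\geq3$, there are primitive vectors
$y\in\Pi$ with $y^2>Bd^2/\epsilon$ whose direction is arbitrarily close to an
ample class of $\Mb$. We deform $\Mb$ to a very general nearby period
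orthogonal to $y$. Then $\Mb$ is projective of Picard number $1$, and we may
assume that $y$ is ample. The algebraic classes of $\Mb_+$ span
$N_\Q\oplus\Q y$.

We claim that $y+x'$ is ample whenever $x'\in N_\R$ is $\pi$-ample and
$-x'^2\leq(1-\epsilon)y^2$. The class $y+tx'$ is ample for small $t>0$.
If it ceases to be ample at some $t\leq1$, then (B) gives a class $u=a+ky$
orthogonal to it, with $a\in N_\Q$ and $k\in\frac1d\Z$. We have $k\neq0$,
since otherwise $u$ would be orthogonal to $y$ and $x'$, hence to an ample
class. As $-a^2\leq k^2y^2+B$, the Cauchy-Schwarz inequality gives
$$
(ky^2)^2=t^2\la a,x'\ra^2\leq(k^2y^2+B)(1-\epsilon)y^2 .
$$
Thus $\epsilon k^2y^2\leq B$, contrary to the choice of $y$. This proves the
claim.

Choose a positive rational multiple $y_0$ of $y$ with
$(1-2\epsilon)y_0^2<-x^2<(1-\epsilon)y_0^2$, and put $A_0:=y_0+x$.
By the claim, $A_0$ is a limit of ample classes. The Fujiki relation gives
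$$
(D^2\cdot A_0^{2n-2})=c'\la A_0^2\ra^{n-2}
\bigl\{\la D^2\ra\la A_0^2\ra+(2n-2)\la D,x\ra^2\bigr\},\qquad c'>0 .
$$
Here $n\geq2$ and $0<\la A_0^2\ra<-2\epsilon x^2/(1-2\epsilon)$. Hence this
number is positive if $\epsilon$ was chosen small enough.

Along a dense open subset of $P_j$, the transversal sections of $\mathbf E$
are equisingular plane curves. Resolving one of them lowers the
self-intersection of the section of $D$ by a constant $c_j$. Since
$(P_j\cdot A_0^{2n-2})=0$, a rational ample class $A$ close to $A_0$ satisfies
$$
(D^2\cdot A^{2n-2})>\sum_jc_j(P_j\cdot A^{2n-2}).
$$
Let $T$ be the intersection of $2n-2$ general members of a very ample
multiple of $A$. It misses $\Sing\Mb_+$ and is smooth. The curve $C$ is
irreducible by Bertini's theorem, and $(C^2)>0$. Moreover
$\pi_1(T\cap M)\to G$ is surjective by the Lefschetz theorem [H-L].
Now (C) gives the assertion.
\end{proof}

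\begin{cor}\label{cor:key}
$(1)$ Let $x$ be as in Lemma \ref{lem:key}. Assume that each double locus of
$D$ is $x$-small, or else that $\mathbf E$ has, at its general point, a
normal crossing of $D$ with another component. Then $H_D=G$.

$(2)$ Assume that, in a small ball around a general point of any double locus
of $D$, all meridians of $D$ have the same image in $G$. Then $g_D$ is central
in $G$.
\end{cor}

\begin{proof}
By (A), the assumptions and the conclusions are unchanged by the deformation.

(1) We apply the lemma to all the $x$-small double loci. Then $C$ is smooth
and meets the rest of the boundary transversally. We can choose $U$ so that
$U\cap M$ is a punctured disc bundle over the curve $C\cap D^\circ$. The image
of its fundamental group lies in $H_D$.

(2) We apply the lemma with $m=0$ and a $\pi$-ample $x$, which is allowed by
\eqref{eq:dual}. Let $U$ be the union of small balls around the singular
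points of $\mathbf E\cap T$ on $C$ and a thin tube around the rest of $C$.
Then the inverse image $U'$ of $U\cap M$ in the universal cover of $M$ is
connected. To a point of $U'$ over the tube we attach the deck transformation
given by the meridian through it. To a point over a ball we attach the one
given by any meridian of $D$ in that ball. We obtain a locally constant, hence
constant, map $g:U'\to G$. Since $g(hp)=hg(p)h^{-1}$ for $h\in G$, its value
is central.
\end{proof}

\section{Moduli of stable objects on a wall}

\subsection{Strata of codimension 2}

Let $v$ be a stable class with $v^2>0$. We denote by $\Delta$ the set of
stable classes orthogonal to $v$. They are $(-2)$-vectors in a negative
definite lattice, they lie in an open half space, and distinct ones pair
non-negatively. Hence they are linearly independent and form a Dynkin diagram.
Since $v$ is nef, an effective class orthogonal to $v$ is a sum of elements
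of $\Delta$. Let $S_\gamma$ be the stable object of class $\gamma\in\Delta$.

For a non-stable point $z=[\bigoplus E_i^{\oplus\alpha_i}]$ we set
$e_i:=\la v_i,v-v_i\ra-2$. By Lemma \ref{lem:crit}, $e_i\geq0$. Since
$v^2=\sum\alpha_i(e_i+v_i^2+2)$, the stratum $Z$ of $z$ satisfies
\begin{equation}\label{eq:codim}
\codim Z=2+\sum_i\alpha_ie_i+\sum_i(\alpha_i-1)(v_i^2+2).
\end{equation}
We call $E_i$ \emph{non-rigid} if $v_i^2\geq0$. The following is a global form
of [B-S, Thm.\ 1.20].

\begin{prop}\label{prop:strata}
In a stratum of codimension $2$ there is a non-rigid factor, the non-rigid
factors have multiplicity $1$, and the classes of the other factors lie in
$\Delta$. The quiver with its loops deleted is an affine Dynkin diagram, and
$\alpha$ is its minimal imaginary root. One of the following holds.
\begin{enumerate}
\item[(I)] There is one non-rigid factor, and the classes of the others form a
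connected component of $\Delta$.
\item[(II)] There are just two factors, both non-rigid. One has an isotropic
class $w$ with $\la v,w\ra=2$.
\item[(III)] $v^2\leq8$, all non-rigid factors have the same isotropic class
$w$ with $\la v,w\ra=2$, and $\la w,\gamma\ra>0$ for some $\gamma\in\Delta$.
\item[(IV)] $v$ is of O'Grady type.
\end{enumerate}
Every $\gamma\in\Delta$ occurs in a stratum of codimension $2$. If $v^2>2$,
then so does every stable isotropic class $w$ with $\la v,w\ra=2$.
\end{prop}

\begin{proof}
By \eqref{eq:codim}, all $e_i$ vanish and $\alpha_i=1$ for non-rigid $E_i$.
Thus $\la v_i,v\ra=v_i^2+2$. So the rigid factors have classes in $\Delta$,
and not all factors are rigid. Moreover $\alpha$ lies in the radical of the
Cartan form of the quiver without loops, which is connected. This proves the
first two statements.

Let $s$ be the number of non-rigid factors. If $\gamma\in\Delta$ does not
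occur, then $\la\gamma,v\ra=0$ implies that $\gamma$ is orthogonal to all
$v_i$. Hence $s=1$ gives (I).

Let $s\geq2$. By Lemma \ref{lem:crit} (4), two non-rigid factors have product
$0$ or $2$. If a product is $2$, then the diagram is $\widetilde A_1$, and
the inequality $v_1^2v_2^2\leq4$ gives (II) or (IV). If all products are $0$,
then the classes are proportional and isotropic. They have product $2$ with
$v$, so they are equal and $v^2=2s$. The $s$ vertices have a common neighbor
$\gamma$, and therefore $s\leq4$. This is (III).

Finally let $a=\gamma$ or $a=w$. Then $v-a$ is effective of non-negative
square, and Lemma \ref{lem:dim} gives $\dim M(a)+\dim\Mb(v-a)\geq v^2$.
So the image of the direct sum map meets a stratum of codimension $2$.
\end{proof}

\begin{defn}
A stable class $v$ satisfies \emph{condition {\rm(H)}} if $v^2>2$, $v$ is not
of O'Grady type, and $v-2w$ is stable for every stable isotropic class $w$
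with $\la v,w\ra=2$.
\end{defn}

\begin{lem}\label{lem:H}
$(1)$ A stable class $v$ with $v^2>12$ satisfies {\rm(H)}.

$(2)$ Assume {\rm(H)}. Then $\Lambda$ contains at most one isotropic class $w$
with $\la v,w\ra=2$. If $w$ exists, then $w$ and $v-w$ are stable and $w$ is
orthogonal to $\Delta$. The strata of codimension $2$ are one of type {\rm(I)}
for each component of $\Delta$, and one of type {\rm(II)} if $w$ exists.
\end{lem}

\begin{proof}
(1) The class $w$ occurs in a stratum of codimension $2$. In type (I) the
non-rigid factor has square $v^2-2>0$. Since $v^2>8$, the stratum is therefore
of type (II), and $v-w$ is stable. Now $(v-w)^2>8$ and $\la v-w,w\ra=2$, so
the same argument shows that $v-2w$ is stable.

(2) If such classes exist, then one of them, say $w$, is stable by Lemmas
\ref{lem:dim} (1) and \ref{lem:crit}. Then $u:=v-2w$ is stable. Hence
$v^2\geq6$, $\la u,v\ra>0$ and $u\notin\Delta$. For $\gamma\in\Delta$ we have
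$0=\la\gamma,u\ra+2\la\gamma,w\ra$ with both terms non-negative, so
$\la\gamma,w\ra=0$.

If $w'$ were another such class, then $0<(w+w')^2v^2\leq16$ would give
$\la w,w'\ra=1$. Then $w'-w$ would be a $(-2)$-class orthogonal to $v$, hence
a combination of elements of $\Delta$. This contradicts $\la w'-w,w\ra=1$.
The rest follows from Proposition \ref{prop:strata}.
\end{proof}

\subsection{The second cohomology of $M(v)$}\label{ss:H2}

We assume (H) from now on. The classes $v$, $w$ and $\gamma\in\Delta$ are
linearly independent. We always choose the general $x$ of \ref{ss:pert} so
that $\la x,\gamma\ra>0$ for all $\gamma\in\Delta$, and $\la x,w\ra>0$.

By \ref{ss:local}, over a stratum of codimension $2$ the map $\pi$ is locally
the product of a manifold and the minimal resolution of a rational double
point. In type (I) the exceptional curves $C_\gamma$ are indexed by the
classes $\gamma\in\Delta$ which occur. The curve $C_\gamma$ is a pencil of
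extensions with subobject $S_\gamma$ and fixed quotient [C3]. In type (II)
there is one curve $C_w$, the pencil of extensions with subobject of class
$w$. Thus
$$
(y\cdot C_\gamma)=\la y,\gamma\ra,\qquad(y\cdot C_w)=\la y,w\ra
\qquad(y\in v^\perp).
$$
These curves sweep out prime divisors $D_\gamma$ and $D_w$, which are all the
components of $\mathbf E$. Their meridians have finite order. Over the strata
of codimension $\leq2$ nothing depends on the choice of $x$, so neither does
$(H_D,g_D)$. From \eqref{eq:dual} and
$(D_\gamma\cdot C_\gamma)=(D_w\cdot C_w)=-2$ we get
$$
[D_\gamma]=\gamma,\qquad[D_w]=(n-1)w-v .
$$
These classes generate the lattice $R$, defined as in the introduction.

\begin{prop}\label{prop:H2}
$\theta_v$ induces an isomorphism of Hodge structures
$v^\perp/R\to H^2(M,\Z)$, and
$H_1(M,\Z)\cong\Hom(\overline R/R,\Q/\Z)$.
\end{prop}

\begin{proof}
The restriction $v^\perp=H^2(M_+,\Z)\to H^2(M,\Z)$ is a morphism of mixed
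Hodge structures with kernel $R$. Its cokernel embeds in $H^3(M_+,M;\Z)$.
This group embeds in $\bigoplus_DH^1(D^\circ,\Z)$, so it is torsion free.
It remains to prove the surjectivity over $\Q$.

Let $M'\subset\Mb$ be the union of the strata of codimension $\leq2$. It has
quotient singularities, so every class in $H^2(M,\Q)$ extends to $M'$, and
hence to $\pi^{-1}(M')$. By (Q2), the complement of $\pi^{-1}(M')$ in $M_+$
has codimension $\geq2$. Therefore the class extends to $M_+$.

The group $H_1(M,\Z)$ is generated by meridians, so it is finite. It is then
dual to the torsion subgroup of $H^2(M,\Z)$.
\end{proof}

\subsection{A special case}

In this subsection we assume, in addition to (H), that $\Lambda$ contains no
isotropic class $w$ with $\la v,w\ra=2$.

\begin{lem}\label{lem:four}
In a stratum of codimension $4$, there are one or two factors whose classes do
not lie in $\Delta$, and they have multiplicity $1$. If there are two, then
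their products with $v$ are odd.
\end{lem}

\begin{proof}
Let $v_i\notin\Delta$, and suppose that $e_i=0$. Then $v_i^2\geq0$. The class
$b:=v-v_i$ satisfies $b^2=\la b,v\ra-2\geq-2$. If $b^2=-2$, then the remaining
factors have classes in $\Delta$, and the codimension is $2$. If $b^2\geq0$,
then $v_i^2b^2\leq4$. So one of the two classes is isotropic with product $2$
with $v$, or $v$ is of O'Grady type. All these cases are excluded, and hence
$e_i\geq1$.

By \eqref{eq:codim}, the total multiplicity of such factors is at most $2$.
If $\alpha_i=2$, then $v_i^2=-2$ and $e_i=1$. This gives
$v^2=2\la v_i,v\ra=2$, contrary to (H). If there are two factors, then $e_i=1$
and $\la v_i,v\ra=v_i^2+3$ for both.
\end{proof}

We fix $\gamma\in\Delta$ and set $S:=S_\gamma$. Let $x\in R_\Q$ be a small
class with $\la x,\gamma\ra>0$ and $\la x,\gamma'\ra=0$ for all other
$\gamma'\in\Delta$. We define $\Mb_+$ by a general perturbation of $x$ as in
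\ref{ss:H2}. Then $\pi$ factors through a morphism
$\rho:\Mb_+\to\Mb_{\sigma_x}(v)$. The class $x$ is the difference of the nef
classes of $\sigma_x$ and $\sigma$. So it is $\pi$-nef, and it comes from
$\Mb_{\sigma_x}(v)$. For $\gamma'\neq\gamma$, the objects in $D_{\gamma'}$
contain $S_{\gamma'}$. Hence $D_{\gamma'}$ does not meet the open set
$M_{\sigma_x}(v)\subset M_+$.

The tangent space computation below follows the Brill-Noether arguments of
[G-H], [Y1] and [Ma].

\begin{lem}\label{lem:smooth}
The singular points of $D_\gamma\cap M_{\sigma_x}(v)$ which lie over strata of
$\Mb$ of codimension $4$ form a set of codimension $\geq3$ in $M_+$.
\end{lem}

\begin{proof}
Let $F\in D_\gamma\cap M_{\sigma_x}(v)$ lie over such a stratum. A non-zero
proper quotient of $F$ has negative product with $x$. Hence every non-zero
quotient of $F$ has a factor whose class is not in $\Delta$. We call such a
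factor \emph{essential}. In particular $\Hom(F,S)=0$, so $\Hom(S,F)$ and
$\Ext^1(S,F)$ have the same dimension $k\geq1$. Consider the exact sequence
$$
0\to K\to F\to F'\to0,\qquad K:=\Hom(S,F)\otimes S .
$$
Since $\Ext^1(S,S)=0$, we have $\Hom(S,F')=0$. Hence $\Hom(F,F')=\End(F')$.

Near $F$, the locus $\Hom(S,\ )\neq0$ is the zero set of the determinant of a
$k\times k$ matrix which vanishes at $F$. The differential of the matrix is
the restriction map $\Ext^1(F,F)\to\Ext^1(K,F)$. By Serre duality, its
cokernel is dual to the cokernel of $\Hom(F,F)\to\Hom(F,F')$. If
$\End(F')=\C$, then the locus is a smooth pull-back of the generic
determinantal hypersurface. It is then locally irreducible, so it equals
$D_\gamma$ near $F$, and its singular set has codimension $\geq4$ in $M_+$.

It remains to bound the set of $F$ with $\End(F')\neq\C$. The image of a
non-zero endomorphism of $F'$ has an essential factor, and so has the cokernel
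of a non-invertible one. By Lemma \ref{lem:four}, there are exactly two
essential factors, each of multiplicity $1$. No non-zero endomorphism
$\varphi$ has square zero, since the factors of $\operatorname{im}\varphi$
would occur twice. Thus $\End(F')$ has no nilpotents, and $F'=F_1\oplus F_2$,
where each $F_j$ has one essential factor. The same argument shows that
$\End(F_j)=\C$ and $\Hom(F_1,F_2)=\Hom(F_2,F_1)=0$.

Put $a_j:=v(F_j)$. Then $\la a_1,a_2\ra\geq0$. The numbers $\la a_j,v-a_j\ra$
are odd by Lemma \ref{lem:four}, hence $\geq3$ by Lemma \ref{lem:crit}. Adding
them, we get
\begin{equation}\label{eq:ineq}
\la a_1,a_2\ra+k^2\geq3 .
\end{equation}
The object $F_j$ depends on at most $a_j^2+2$ parameters. The extension $F$ is
determined by a $k$-dimensional subspace of the $2k$-dimensional space
$\Ext^1(F',S)$. An automorphism of $F'$ which preserves this subspace lifts to
$F$, so it is a scalar. As $\dim\Aut(F')=2$, the number of parameters of $F$
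is at most
$$
(a_1^2+2)+(a_2^2+2)+k^2-1=(v^2+2)-(k^2+2\la a_1,a_2\ra-1).
$$
The last bracket is $\geq3$. This is clear for $k\geq2$, and it follows from
\eqref{eq:ineq} for $k=1$.
\end{proof}

\begin{thm}\label{thm:special}
Under the assumptions of this subsection, $H_{D_\gamma}=G$ for every
$\gamma\in\Delta$. In particular $G$ is abelian.
\end{thm}

\begin{proof}
We check the assumption of Corollary \ref{cor:key} (1) for $D_\gamma$ and $x$.
Let $P$ be a double locus. If $\dim\rho(P)<2n-2$, then $P$ is $x$-small. If
$\pi(P)$ has codimension $2$, then $P$ is a normal crossing of two distinct
components by \ref{ss:H2}. Suppose that neither holds. By (Q2), $\pi(P)$ then
lies generically in a stratum of codimension $4$.

If the general point of $P$ were $\sigma_x$-stable, then no other component of
$\mathbf E$ would contain $P$. So $D_\gamma$ would be singular along $P$,
contrary to Lemma \ref{lem:smooth}. Hence $\rho(P)$ is the closure of a
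stratum of codimension $2$ of $\Mb_{\sigma_x}(v)$. The classes of its factors
lie in $\Lambda$, so it is of type (I). Therefore $\rho(P)=\rho(D')$ for some
exceptional divisor $D'$. But then $\pi(P)=\pi(D')$ has codimension $2$, which
is a contradiction.

Thus $H_{D_\gamma}=G$. All meridians are therefore central, and they
generate $G$.
\end{proof}

\section{Isotropic cases}

In this section we treat the remaining cases. Until the end of
Proposition \ref{prop:iso} we assume (H), and that the class $w$ of
Lemma \ref{lem:H} exists. The classes $w$, $v-w$ and $v-2w$ are stable, and
their moduli spaces are irreducible with dense stable locus. (For a stable
$(-2)$-class the moduli space is a point.) Let $Z$ be the stratum of type
(II). Its closure $\overline Z$ is the image of $\Mb(w)\times\Mb(v-w)$.

The divisor $D_w$ crosses itself, so we shall use Corollary \ref{cor:key} (2).
The relations that we need come from deeper strata.

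\begin{defn}
A point $z\in\overline Z$ is \emph{good} if it has a connected open
neighborhood $V\subset\Mb$ such that all meridians of $D_w$ in
$\pi_1(V\cap M)$ have the same image in $G$.
\end{defn}

\begin{lem}\label{lem:good}
Every point of $\overline Z$ in a stratum of codimension $\leq4$ is good.
\end{lem}

\begin{proof}
Good points form an open subset of $\overline Z$. By the product structure in
(Q3), goodness is constant along a stratum. Hence a stratum is good as soon as
one point of its closure is good. The points of $Z$ are good, since their
local fundamental group is $\Z/2$.

Let $z=[W\oplus F]$ lie in a stratum of codimension $4$, with $W\in\Mb(w)$ and
$F\in\Mb(v-w)$. By a dimension count, either $W$ is stable and $F$ lies in a
stratum of codimension $2$ of $\Mb(v-w)$, or $W$ is not stable and $F$ is
stable. We distinguish three cases.

(i) $W$ is stable and $F$ has a factor of class $w$. The stratum of $z$ lies
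in the image of $\Mb(w)^2\times\Mb(v-2w)$, which is irreducible of
codimension $4$. So it consists of the sums $W_1\oplus W_2\oplus F_0$ of three
distinct stable objects, with $v(W_j)=w$. Its closure contains
$W_1^{\oplus2}\oplus F_0$.

At this point the local model is, up to an affine space, the ADHM variety of
rank $\la w,v-2w\ra=2$ and charge $2$. Its smooth locus is the space of framed
$SU(2)$-instantons of charge $2$, whose fundamental group is $\Z/2$ [Hu]. Its
stratum of codimension $2$ is connected. So the meridians are conjugate in
$\Z/2$, hence equal, and the point is good.

(ii) $W$ is stable and $F$ has no factor of class $w$. Let $F_0$ be a
non-rigid factor of $F$, and $b$ its class. By Lemma \ref{lem:crit} (4),
$\la b,w\ra\neq1$. If $\la b,w\ra=0$, then $b$ is proportional to $w$ and
$\la b,v-w\ra=b^2+2=2$, so $b=w$. Therefore $\la b,w\ra=2$, and the other
factors of $F$ are orthogonal to $w$.

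We apply (Q3) to the vertex $F_0$. Near $z$, the space $\Mb$ is the product of
$\C^2/\pm1$, a rational double point and a manifold. The set $\overline Z$
corresponds to the origin of the first factor, because the general point of
the other component of the singular locus has no factor of class $w$. Thus
there is only one meridian of $D_w$ in the local fundamental group.

(iii) $W$ is not stable and $F$ is stable. The factors of $W$ are rigid and
orthogonal to $w$. The closure of the stratum of $z$ contains a point
$z'=[W\oplus W_2\oplus F_0]$, where $W_2$ and $F_0$ are stable of classes $w$
and $v-2w$. By (Q3), near $z'$ the space $\Mb$ is the product of a cone $Y$,
of $\C^2/\pm1$ and of a manifold. Here $Y$ is the framed quiver variety of the
factors of $W$, and $\C^2/\pm1$ comes from $W_2$. The local fundamental group
is $\pi_1(Y_{\rm reg})\times\la g_2\ra$ with $g_2^2=1$.

Near $z'$, the factor of class $w$ of a point of $Z$ is close either to $W_2$
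or to $W$. In the first case the meridian is $g_2$. In the second case it is
an element $g_1\in\pi_1(Y_{\rm reg})$, a meridian at a point $p\in Y$ where a
stable object $W_1$ close to $W$ splits off. The point $(p,0)$ lies in the
stratum of case (i). Both $g_1$ and $g_2$ are meridians in an arbitrarily
small neighborhood of $(p,0)$, and we may use the same path to the base point,
because $g_2$ is central in the local group. By (i), $g_1=g_2$ in $G$. Thus
$z'$ is good.
\end{proof}

\begin{prop}\label{prop:iso}
$G$ is abelian.
\end{prop}

\begin{proof}
By (Q2), a general point of a double locus of $D_w$ lies over a stratum of
codimension $\leq4$. By Lemma \ref{lem:good} and Corollary \ref{cor:key} (2),
the meridian $g_w$ of $D_w$ is central.

Let $x$ be a small real algebraic class which is orthogonal to $v$ and
$\Delta$, satisfies $\la x,w\ra>0$, and is otherwise very general. The lattice
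$\Lambda$ of $\sigma_x$ is the saturation of the span of $v$ and $\Delta$. It
is contained in the lattice of $\sigma$ and does not contain $w$. Hence
Theorem \ref{thm:special} applies to $\sigma_x$. The $S_\gamma$ remain stable,
so by linear independence $\sigma_x$ has the same set $\Delta$.

We define $\Mb_+$ by a general perturbation of $x$ as in \ref{ss:H2}. The
divisors in the complement of $M_{\sigma_x}(v)$ are then exactly the
$D_\gamma$. Therefore
$$
\pi_1(M_{\sigma_x}(v))=G/\la g_w\ra .
$$
By Theorem \ref{thm:special}, $H_{D_\gamma}$ maps onto this quotient, because
removing $D_w$ only shrinks $D_\gamma^\circ$. Thus $G$ is generated by
$H_{D_\gamma}$ and $g_w$, and both commute with $g_{D_\gamma}$. So all
meridians are central.
\end{proof}

Recall that a projective symplectic variety is \emph{irreducible symplectic}
if, on each connected finite cover which is \'etale in codimension $1$, the
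symplectic form generates the algebra of reflexive forms. By
Lemma \ref{lem:H} (1), the following contains Theorem \ref{thm:main}.

\begin{thm}\label{thm:gen}
Let $\sigma$ be any stability condition in the distinguished component, and
let $v$ be a stable class which satisfies {\rm(H)}. Then assertions
$(1)$--$(3)$ of Theorem \ref{thm:main} hold for $M_\sigma(v)$ and
$\Mb_\sigma(v)$.
\end{thm}

\begin{proof}
Assertions (1) and (2) follow from Proposition \ref{prop:H2},
Theorem \ref{thm:special} and Proposition \ref{prop:iso}. By
Lemma \ref{lem:crit} and (Q1), the natural scheme structure of $\Mb$ is
reduced, and $M$ is the smooth locus. If $v$ is primitive, then $\pi$ is a
symplectic resolution. By Namikawa [Na, Thm.\ 2.2], a general deformation of
$\Mb$ is then smooth and is a deformation of $\Mb_+$.

Let $Y\to\Mb$ be the finite cover given by the universal cover of $M$. Its
smooth locus is simply connected. By the decomposition theorem
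[H-P, Thm.\ 1.5], $Y$ is a product of an abelian variety, Calabi-Yau varieties
of dimension $\geq3$ and irreducible symplectic varieties $Y_1,\dots,Y_k$.
There is no abelian factor by simple connectivity, and no Calabi-Yau factor
since $Y$ is symplectic.

The reflexive $2$-forms on $Y$ are the combinations of the symplectic forms
$\omega_j$ of the $Y_j$. The non-zero ones with maximal kernel are the
multiples of the $\omega_j$. Hence $G$ permutes the factors. It does so
transitively, as $\Mb$ has only one $2$-form up to scalars.

Each meridian fixes a subvariety of codimension $2$ of $Y$. So it either
preserves all factors or interchanges exactly two factors of dimension $2$. If
$k>1$, then all $Y_j$ are surfaces and $G$ maps onto the symmetric group of
degree $k$. Since $G$ is abelian, $k=2$ and $\dim\Mb=4$, contrary to (H).
Thus $Y$ is irreducible symplectic. Every cover of $\Mb$ as in the definition
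is a quotient of $Y$ by symplectic automorphisms, so $\Mb$ is irreducible
symplectic.
\end{proof}

\begin{rem}\label{rem:ex}
Let $h$ be a nef divisor on $X$ with $(h^2)>12$ such that no isotropic
$e\in\NS(X)$ has $(e,h)\in\{1,2\}$. For any ample $L$ we set $v:=(h,L)+h$.
We may choose $\sigma$ near the large volume limit so that $\Lambda$ consists
of the classes whose Hilbert polynomial is proportional to that of $v$. Then
$e\mapsto(e,L)+e$ is an isometry $\NS(X)\to\Lambda$. It matches effective
divisors with effective classes, since on both sides these are the sums of
classes with $e^2\geq-2$ and $(e,L)>0$.

Hence $v$ is stable by Lemma \ref{lem:crit}, and $\Delta$ corresponds to the
$(-2)$-curves orthogonal to $h$. By Theorem \ref{thm:main}, $\pi_1(M_L(v))$ is
isomorphic to the first homology group of the complement of these curves in
$X$. For instance, let $X$ be a Kummer surface of Picard number $17$, and let
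$h$ be a large multiple of a nef and big class orthogonal to its sixteen
curves. Then $\pi_1(M_L(v))\cong(\Z/2)^5$, while the complement of the curves
in $X$ has an infinite non-abelian fundamental group.
\end{rem}

\end{document}
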